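\documentclass[10pt]{article}
\usepackage[twoside]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\title{Tilings of the sphere by more than 120 congruent triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all triangles that tile the sphere with more than $120$ congruent copies, with no assumption on the angles or on how the sides meet. They are the halves of lunes and four further sequences, one of which appears to be new. The bound $120$ is best possible. It follows that only finitely many sporadic triangles tile the sphere. We also prove that the number of tiles is always even. The main tool is a $2$-adic proof that the sides of most triangles with rational angles are linearly independent over $\mathbb Q$.
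\end{abstract}

\section{Introduction}

Side-to-side tilings of the sphere by congruent triangles were studied by Sommerville \cite{som} and Davies \cite{dav}, and classified by Ueno and Agaoka \cite{ua}. If a corner may lie inside a side of another tile, the list of triangles is not known. Dawson \cite{daw} settled the isosceles case, and Dawson and Doyle \cite{dd} treated several families of right triangles. Chen, Liang and Wang \cite{clw} classified the non-side-to-side tilings with an irrational angle and left the rational case open. Here we determine the triangles without the irrationality hypothesis, up to finitely many exceptions.

Angles are measured in units of $\pi$. A triangle has angles $\aaa,\bbb,\ccc\in(0,1)$ and opposite sides $a,b,c$. Reflected copies are allowed, and $f$ is the number of tiles. The examples fall into the following groups.

\subsubsection*{1. Two-layer earth map tilings}
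Cut the sphere into $n$ equal lunes, and cut each lune into two congruent triangles. The angles are $(\phi,1-\phi,\frac2n)$ with $\frac1n<\phi\le\frac12$, and $f=2n$.

\subsubsection*{2. Three known sequences}
The triangle $(\frac12-\frac1{2n},\frac12-\frac1{2n},\frac2n)$ tiles with $f=4n$ \cite{ua}, and so does $(\frac12,\frac12-\frac1n,\frac2n)$ \cite{dd}. The triangle $(\frac23-\frac1{3n},\frac13,\frac1n)$ tiles with $f=6n$ \cite{lw}. See also \cite[Section 1]{clw}.

\subsubsection*{3. A further sequence}
Let $(\aaa,\bbb,\ccc)=(\frac23,\frac13-\frac1{3n},\frac1n)$ with $n\ge5$, so that $b>c$ and $3\bbb+\ccc=1$. Put $2n$ tiles around a common corner $\ccc$, each the mirror image of the next. This disk has boundary $\cdots H_{i-1}R_iH_i\cdots$ ($i$ modulo $n$), with edges of length $c$, angle $2\aaa$ at $R_i$ and angle $2\bbb$ at $H_i$. At each $R_i$ glue in one more tile by its corner $\aaa$, with its side $c$ on $R_iH_i$ and its side $b$ running past $H_{i-1}$ to a point $Y_i$.

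The enlarged disk has boundary $\cdots Y_iH_iY_{i+1}\cdots$. Its edges are alternately $a$ and $b-c$, and its angles are $\ccc$ at $Y_i$ and $3\bbb+1=2-\ccc$ at $H_i$. So two copies can be glued with each $Y$ of one meeting an $H$ of the other. The result is a topological sphere that is locally isometric to the unit sphere, hence isometric to it. It has $f=6n$ tiles.

Three of these tiles form the quadrilateral in the third infinite sequence of Liao and Wang \cite{lw}. That paper records a subdivision into triangles only for its second sequence, and the present triangles are absent from the list of known examples in \cite{clw}.

\subsubsection*{4. Examples with few tiles}
There are one-parameter families and sporadic triangles with small $f$. By \cite{ua}, a side-to-side tiling with an irrational angle has $f=4$ or uses an earth map triangle. By \cite{clw}, a non-side-to-side one uses an earth map triangle, a triangle $(1-\frac\ccc2,\frac12-\frac\ccc2,\ccc)$ with $f=8$, or one particular triangle with $f=16$. The triangle $(\frac12,\frac13,\frac15)$ tiles with $f=120$.

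\begin{theorem*}
Let $f>120$. The sphere can be tiled by $f$ congruent copies of a triangle if and only if $f$ and the angles appear in Table \ref{main}. This is false for $f=120$.
\end{theorem*}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l}
class & $f$ & angles\\ \hline
I & $2n$ & $(\phi,\ 1-\phi,\ \frac2n)$, \ $\frac1n<\phi\le\frac12$\\
II & $4n$ & $(\frac12-\frac1{2n},\ \frac12-\frac1{2n},\ \frac2n)$\\
III & $4n$ & $(\frac12,\ \frac12-\frac1n,\ \frac2n)$\\
IV & $6n$ & $(\frac23-\frac1{3n},\ \frac13,\ \frac1n)$\\
V & $6n$ & $(\frac23,\ \frac13-\frac1{3n},\ \frac1n)$
\end{tabular}
\caption{The triangles in the theorem.}\label{main}
\end{table}

\begin{corollary*}
\textup{(1)} Apart from classes I--V, the triangles with $f=4$ and the above family with $f=8$, only finitely many triangles tile the sphere.

\textup{(2)} Every tiling of the sphere by congruent triangles has an even number of tiles.
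\end{corollary*}

The theorem classifies triangles, not all the tilings by each triangle. We do not determine the finitely many exceptions in (1).

The only classification used in the proof of the theorem is Dawson's \cite{daw}: \emph{an isosceles triangle that tiles with $f>60$ is in class I or II}. Vertex counting and the terms full vertex, half vertex and extended edge follow \cite{clw}. Counting mismatched sides goes back to Dawson and Doyle \cite{dd} and, in the plane, to Laczkovich \cite{lac}. Yang and Wang \cite{yw} recently used an injection from full vertices of mixed parity into half vertices of planar tilings; our Parity Lemma is a refinement of that idea, one side length at a time. The use of $2$-adic valuations in dissection problems is due to Monsky \cite{mon}.

\section{Basic Facts}

\subsection*{Vertices}

Put $\eps=4/f$ and $\theta=(\aaa,\bbb,\ccc)$. The area formula and the inequality $\aaa+\bbb<1+\ccc$, with its permutations, give
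\[
\aaa+\bbb+\ccc=1+\eps,\qquad \aaa,\bbb,\ccc>\eps/2 .
\]
A vertex $\aaa^{n_1}\bbb^{n_2}\ccc^{n_3}$ has \emph{type} $n=(n_1,n_2,n_3)$, \emph{degree} $|n|=n_1+n_2+n_3$ and angle sum $t=n\cdot\theta$. It is \emph{full} if $t=2$. Otherwise it lies inside a side of a tile, $t=1$, and it is a \emph{half} vertex. Summing over all vertices gives
\begin{equation}\label{bal}
\sum n_1=\sum n_2=\sum n_3=f,\qquad \sum t=f+4 .
\end{equation}

A type is \emph{even} if $n_1\equiv n_2\equiv n_3\pmod 2$, and \emph{odd} otherwise. An odd type has \emph{class $i$} if $n_i$ differs in parity from the other two entries. A vertex is \emph{$a$-odd} if an odd number of sides $a$ end there, that is, if $n_2+n_3$ is odd. The terms $b$-odd and $c$-odd are defined in the same way.

Suppose $\aaa\ge\bbb>\frac25$. Then $j=2t-n_1-n_2\ge0$ at every vertex, and $\sum j=8$. In this situation we call a vertex \emph{large} if $j\ge1$ and \emph{small} if $j=0$. There are at most $8$ large vertices, and together they contain at most $24$ corners $\aaa$ or $\bbb$.

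\subsection*{Extended edges and junctions}

The sides lying on a great circle cover a subset of it once from each side. A point where sides end on both sides is a \emph{stop}. The stops cut this subset into \emph{extended edges}, possibly a whole circle. Each extended edge has two \emph{banks}, which are sequences of sides of the same total length.

The points where two consecutive sides of a bank meet are exactly the half vertices. These two sides, and the two corners there to which they belong, are called \emph{outer} at the half vertex.

Two consecutive corners at a vertex form a \emph{junction}. The junctions are exactly the ends of the extended edges. A junction is \emph{matched} if the two touching sides have the same length, and so coincide. Otherwise it is \emph{mismatched}. For a scalene triangle, a matched side is \emph{mirrored} if equal corners meet at its ends, and \emph{reversed} otherwise. We call the sides \emph{independent} if $a,b,c$ are linearly independent over $\mathbb Q$.

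\begin{lemma}[Matching Lemma]\label{match}
Let the triangle be scalene, with $a>b>c$.
\begin{enumerate}
\item A full vertex with no mismatched junction is even, and one with exactly one is odd.
\item The shorter side in a mismatched junction is outer at its other end. So a mismatched junction between two corners other than $\aaa$ forces a half vertex containing $\aaa$.
\item If the sides are independent, the two banks of an extended edge contain the same numbers of sides $a$, $b$ and $c$. Moreover, both sides in a mismatched junction are outer at their other ends.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), count the sides of each length ending at the vertex. For (2), the shorter side is $b$ or $c$ and ends inside the longer one. In (3), the first claim follows by comparing lengths. If a side had stops at both ends, it would be a whole bank, and so it would be matched.
\end{proof}

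\begin{lemma}[Parity Lemma]\label{parity}
Suppose the sides are independent, and let $x\in\{a,b,c\}$. There are at least as many $x$-odd half vertices as $x$-odd full vertices.
\end{lemma}

\begin{proof}
At a vertex, let $p$ be the number of junctions in which exactly one side is $x$. Let $s=1$ if exactly one outer side is $x$, and $s=0$ otherwise. The vertex is $x$-odd exactly when $p+s$ is odd.

Suppose an end of an extended edge is counted by $p$. By Lemma \ref{match}(3), each bank contains both a side $x$ and a side other than $x$. So each bank contains a half vertex with $s=1$. Hence $\sum(p-s)\le0$. But $p-s\ge1$ at an $x$-odd full vertex, $p-s\ge-1$ at an $x$-odd half vertex, and $p-s\ge0$ elsewhere.
\end{proof}

\begin{lemma}[Cluster Lemma]\label{cluster}
If the sides are independent, the vertices can be partitioned into \emph{clusters} of four kinds:
\begin{enumerate}
\item one half vertex;
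\item one even full vertex;
\item an odd full vertex and a half vertex of the same class;
\item an odd full vertex and one half vertex of each of the other two classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i$ and $H_i$ count the full and half vertices of class $i$. Lemma \ref{parity} says that $F_i+F_k\le H_i+H_k$ for $i\ne k$. Pair up vertices within each class as far as possible. If $F_i>H_i$, each other class has at least $F_i-H_i$ half vertices left over.
\end{proof}

For a cluster, $n$ and $t$ denote the sums over its vertices. Thus $t\le4$, and $n$ is even unless the cluster is a single half vertex.

\subsection*{Side lengths}

Let $W\subset\mathbb R$ be the additive group generated by $a,b,c$, and let $\{x\}$ denote the fractional part of $x$.

\begin{lemma}[Length Lemma]\label{length}
Suppose the angles are rational.
\begin{enumerate}
\item If at most one angle is $\frac12$, then $a+b+c\notin2W$.
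\item If the triangle is scalene, no angle is $\frac12$, and no two angles sum to $1$, then the sides are independent.
\item Suppose $\frac12=\aaa>\bbb>\ccc$ and $\ccc\ne\frac14$. In every integer relation among $a,b,c$, the coefficients of $b$ and $c$ are even. If $|\{k\bbb\}-\{k\ccc\}|>\frac12$ for some $k$ prime to the denominators of $\bbb$ and $\ccc$, then the sides are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the $2$-adic valuation to a valuation $\ord$ on the algebraic numbers, with $\ord 2=1$. For rational $x\in(0,1)$ put
\[
\nu(x)=\ord(2\sin\pi x)=\ord(1-e^{2\pi ix}).
\]
This is $2^{1-k}$ if the denominator of $x$ is $2^k$, and $0$ if the denominator is not a power of $2$. So $\nu(x/2)=\nu(x)/2$. Also $\nu\le\frac14$, except that $\nu(\frac12)=1$ and $\nu(\frac14)=\nu(\frac34)=\frac12$. The cosine law
\[
1-\cos a=-\frac{2\cos\frac\pi2(\aaa+\bbb+\ccc)\cos\frac\pi2(\bbb+\ccc-\aaa)}{\sin\pi\bbb\,\sin\pi\ccc}
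\]
shows that
\begin{equation}\label{val}
\ord(\cos a),\ \ord(\sin a)\ \ge\ \min\{0,\,1-\nu(\bbb)-\nu(\ccc)\}\ \ge\ -1 .
\end{equation}
Hence $\ord(e^{ia})=0$, and likewise for $b$ and $c$.

For $w\in W$ put $h(w)=\ord(2\sin w)=\ord(e^{2iw}-1)$. Then $h(w\pm w')\ge\min\{h(w),h(w')\}$. Let $m=\min\{h(a),h(b),h(c)\}$. For all $w\in W$ we get
\[
h(w)\ge m,\qquad \ord(2\cos w)\ge\min\{m,1\},\qquad h(2w)\ge m+\min\{m,1\}.
\]
Let $\nu_0=\min\{\nu(\aaa),\nu(\bbb),\nu(\ccc)\}$. The sine law gives $h(a)=m+\nu(\aaa)-\nu_0$, and similarly for $b$ and $c$.

(1) Suppose $s=(a+b+c)/2\in W$. Take valuations in
\[
\sin^2\frac{\pi\aaa}2=\frac{\sin(s-b)\sin(s-c)}{\sin b\,\sin c}.
\]
This gives $\nu(\aaa)+\nu(\bbb)+\nu(\ccc)\ge2+2\nu_0$, which forces two right angles.

(2) A relation with coprime coefficients puts the sum of one, two or three of the sides in $2W$. Three sides are excluded by (1). Here $m\ge1$ by \eqref{val}. If $a\in2W$, then $h(a)\ge m+1$, so $\nu(\aaa)\ge1$, a contradiction.

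If $a+b=2w$ with $w\in W$, then $2\sin a+2\sin b=2\sin w\cdot2\cos(w-b)$ has valuation at least $m+1$. By the sine law,
\[
1\le\ord(2\sin\pi\aaa+2\sin\pi\bbb)=\nu\Big(\frac{\aaa+\bbb}2\Big)+\nu\Big(\frac{1-\aaa+\bbb}2\Big).
\]
Neither argument of $\nu$ is $\frac12$, so both lie in $\{\frac14,\frac34\}$. Their sum is $\bbb+\frac12$, so $\bbb\in\{0,\frac12,1\}$, a contradiction. The other cases are symmetric.

(3) Here $\frac14<\bbb<\frac12$, so $\nu(\bbb),\nu(\ccc)\le\frac14$, and $m\ge\frac34$ by \eqref{val}. The subgroup $\{w:h(w)\ge m+\frac34\}$ contains $2W$ and $a$, but not $b$ or $c$. It does not contain $b+c$ either, since $\sin(b+c)=\sin a\,(\cos\pi\bbb+\cos\pi\ccc)$ gives
\[
h(b+c)=m-\nu_0+\nu\Big(\frac{1-\bbb-\ccc}2\Big)+\nu\Big(\frac{1-\bbb+\ccc}2\Big)\le m+\frac12 .
\]
This proves the first claim.

If there is a relation, it follows that $a=2w$ for some $w\in W$. Now $\cos w$ is an integer polynomial in $\cos a,\cos b,\cos c$ and the products of two of $\sin a,\sin b,\sin c$. By the cosine and sine laws, all of these lie in a real cyclotomic field. So every Galois conjugate of $1+\cot\pi\bbb\cot\pi\ccc=1+\cos a=2\cos^2w$ is nonnegative. The conjugate corresponding to $k$ is
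\[
\frac{\cos\pi(\{k\bbb\}-\{k\ccc\})}{\sin\pi\{k\bbb\}\,\sin\pi\{k\ccc\}},
\]
and this proves the second claim.
\end{proof}

\begin{lemma}\label{even}
If the angles are rational, or if two angles sum to $1$, then $f$ is even.
\end{lemma}

\begin{proof}
Suppose two angles are both $\frac12$, or are irrational with sum $1$. The third angle is $4/f$. At a vertex containing it, its copies add up to $\frac12,1,\frac32$ or $2$. So $f$ is even.

In the remaining cases Lemma \ref{length}(1) applies. The total perimeter $f(a+b+c)$ is twice the total length of the extended edges, so it lies in $2W$. Hence $f$ is even.
\end{proof}

\section{Proof of the Main Theorem}

The introduction gives tilings for classes I--V and shows that $f=120$ is an exception. Now take any tiling with $f>120$, so that $\eps<\frac1{30}$. By Dawson's theorem we may assume $\aaa>\bbb>\ccc$. If two angles sum to $1$, Lemma \ref{even} puts the triangle in class I, so we assume that no two do. Since $\aaa+2\bbb>1$, a half vertex containing $\aaa$ is then $\aaa^2$ or $\aaa\ccc^q$ with $q\ge2$.

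Sections \ref{irr}--\ref{acute} show that either $\theta$ is one of
\begin{equation}\label{goal}
(\tfrac12,\ \tfrac12-\eps,\ 2\eps),\qquad(\tfrac23-\tfrac\eps2,\ \tfrac13,\ \tfrac{3\eps}2),\qquad(\tfrac23,\ \tfrac13-\tfrac\eps2,\ \tfrac{3\eps}2),
\end{equation}
or else
\begin{equation}\label{bad}
2\bbb+\ccc=1,\qquad \ccc=g\eps,\qquad g\in\{\tfrac32,3,4\}.
\end{equation}
Section \ref{three} excludes \eqref{bad}, and Section \ref{div} finds the possible $f$ in \eqref{goal}.

\subsection{Tilings with an irrational angle}\label{irr}

This case is covered by \cite{clw,ua}, but for $f>120$ there is a short proof. Let $u=(1,1,1)$. Since $\theta$ is not rational, $u$ and the vertex types span at most a plane. So the integer vectors $2n/t$ lie on a line. By \eqref{bal}, they have weighted mean $xu$, where $x=2f/(f+4)\in(\frac{19}{10},2)$. One of them, say $m$, has $|m|\le5$.

Suppose some $m_i\ge3$. Take another of the vectors, $m'=xu+\lambda(xu-m)$ with $\lambda>0$. From $m_i'\ge0$ we get $\lambda<2$, so all entries of $m'$ are at most $5$. Write $xu=\mu m+(1-\mu)m'$ and compare two coordinates in which $m$ has different entries. This shows that $\mu$, and hence $x$, has denominator at most $10$, which is impossible.

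So every vector of degree at most $5$ has entries at most $2$. As $m\cdot\theta=2$ and no two angles sum to $1$, the vector $m$ has an entry $m_i=2$ and an entry $1$. It therefore comes from odd full vertices. No vector lies beyond $m$ on the line, since it would have degree at most $5$ and $i$-th entry above $2$. Thus all other vertices have $t-n_i\ge1$, and by \eqref{bal} there are at most $4$ of them.

Each vertex of type $m$ is an end of an extended edge containing a half vertex, so there are at most $8$ such vertices. Then $f+4\le24$, a contradiction. From now on the angles are rational.

\subsection{Tilings with $\aaa=\frac12$}

Here $\bbb+\ccc=\frac12+\eps$ and $\frac14<\bbb<\frac12$. If $\ccc=\frac14$, then at a vertex containing $\bbb$ the number $4n_2\eps$ is a positive integer. This gives $n_2\ge8$, which is impossible. So Lemma \ref{length}(3) applies, and in particular $b\ne2c$.

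If $a=2c$, then $\sin c=\sin a\sin\pi\ccc$ and $\cos c=\cos\pi\ccc/\sin\pi\bbb$ give $\sin\pi\bbb=\sin2\pi\ccc$. Hence $\bbb=2\ccc$ and $\ccc=\frac16+\frac\eps3$. At a vertex containing $\ccc$, the number $2(2n_2+n_3)\eps$ is then an integer strictly between $0$ and $1$. So $a\ne2c$.

Let $K$ be the number of half vertices other than $\aaa^2$. We claim that
\begin{equation}\label{weak}
\text{at most $2K$ mismatched junctions lie at full vertices.}
\end{equation}
The extended edges passing through these $K$ vertices have at most $2K$ ends. Consider any other extended edge with a mismatched end. A side has at most one corner $\aaa$. So each bank has at most two sides, and a bank with two sides uses only $b$ and $c$. Since $a<b+c$, $a\ne2c$ and $b\ne2c$, the edge is $b+c=c+b$. It has two ends, but it also has two half vertices $\aaa^2$, each with a mismatched junction. This proves \eqref{weak}.

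\subsubsection*{Case $\bbb>\frac25$}

If $2\bbb+\ccc=1$, we have the first triangle of \eqref{goal}. Assume not. Then $\aaa^2$ is the only small half vertex, so $K\le8$. A small vertex containing $\bbb$ satisfies $n_3\ccc=n_2(\ccc-\eps)$, so $0<n_3<n_2\le4$. It is therefore odd unless it is $\aaa\bbb^3\ccc$. If $\aaa\bbb^3\ccc$ does not occur, \eqref{weak} gives $f=\sum n_2\le16\cdot4+24$, a contradiction.

So the small vertices are $\aaa^2$, $\aaa^4$ and $B=\aaa\bbb^3\ccc$. Suppose there are $M$ vertices $B$, and that $U$ of them have a mismatched junction. Each of the latter has at least two, so $U\le K$. Each of the other $M-U$ has the cyclic arrangement
\[
\aaa\,|_c\,\bbb\,|_a\,\bbb\,|_c\,\bbb\,|_a\,\ccc\,|_b ,
\]
where the subscripts name the matched sides.

Let $T$ be the tile of the first $\bbb$. Its side $c$ is reversed and its side $a$ is mirrored. So its corner $\aaa$ lies in a reversed junction with a $\bbb$, at a vertex $B$ or at a large vertex. This vertex is one of the $U$ vertices for at most $U$ tiles $T$. It is large for at most $\sum\min\{n_1,n_2\}$ tiles $T$, where the sum is over the large vertices.

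For every remaining $T$, the side $b$ is also reversed. The vertex at its corner $\ccc$ then contains $\ccc^2$, so it is large, and it has an $\aaa$ that determines $T$. Hence $M\le2K+\sum(n_1+\min\{n_1,n_2\})$. Summing again over the large vertices,
\[
f=3M+\sum n_2\le6K+\sum\big(3n_1+n_2+3\min\{n_1,n_2\}\big)\le80,
\]
because a large half vertex contributes at most $9$ and a large full vertex at most $10$. This is a contradiction.

\subsubsection*{Case $\bbb=\frac13$}

At a vertex containing $\ccc$, the integer $J=6t-3n_1-2n_2-n_3=6n_3\eps$ satisfies $0<5J<n_3\le6t-J$. So $t=2$ and $J=1$. Thus the vertex is full and $b$-odd, and $\ccc=\frac{q+1}{6q}$ with $6\le q=n_3\le11$.

The sides are independent by Lemma \ref{length}(3), with $k=11$ for $q\le10$ and $k=17$ for $q=11$. But the only possible half vertices are $\aaa^2$ and $\bbb^3$, and neither is $b$-odd. This contradicts Lemma \ref{parity}.

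\subsubsection*{Case $\bbb\le\frac25$, $\bbb\ne\frac13$}

A vertex with $n_2=n_3>0$ would have $n_2\le3$ and $n_2\eps\ge\frac12$. So by \eqref{bal} some vertex has $n_2>n_3$. With $i=2t-n_1-n_3$, it satisfies $(n_2-n_3)\bbb=\frac i2-n_3\eps$, and hence $i<n_2-n_3<2i$. This leaves the eight vertices in Table \ref{right}, all full and odd.

By \eqref{weak} there is a half vertex $\aaa\ccc^q$, $\bbb\ccc^q$ or $\ccc^q$. So $\ccc=1/q'$ or $\ccc=(1-\bbb)/q'$ for an integer $q'$. The table gives the range of $\ccc$ for $0<\eps<\frac1{30}$ and all solutions in that range.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
vertex & range of $\ccc$ & $(\bbb,\ccc)$ & odd half vertex & $k$\\ \hline
$\bbb^5$ & $(1/10,\,2/15)$ & $(2/5,\,1/9)$ & $\ccc^9$ & 2\\
 & & $(2/5,\,1/8)$ & $\aaa\ccc^4$ & 17\\
 & & $(2/5,\,3/25)$ & $\bbb\ccc^5$ & 2\\
$\aaa\bbb^4$ & $(1/8,\,19/120)$ & $(3/8,\,1/7)$ & $\ccc^7$ & 19\\
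 & & $(3/8,\,5/32)$ & $\bbb\ccc^4$ & 11\\
$\bbb^5\ccc$ & $(1/8,\,1/6)$ & $(13/35,\,1/7)$ & $\ccc^7$ & 6\\
 & & $(7/19,\,3/19)$ & $\bbb\ccc^4$ & 6\\
$\aaa\bbb^4\ccc$ & $(1/6,\,19/90)$ & $(13/40,\,1/5)$ & $\ccc^5$ & 19\\
$\bbb^5\ccc^2$ & $(1/6,\,2/9)$ & $(8/25,\,1/5)$ & $\ccc^5$ & 4\\
$\aaa\bbb^5$ & $(1/5,\,7/30)$ & none & &\\
$\bbb^6\ccc$ & $(1/5,\,6/25)$ & $(5/17,\,4/17)$ & $\bbb\ccc^3$ & 4\\
$\bbb^7$ & $(3/14,\,26/105)$ & $(2/7,\,5/21)$ & $\bbb\ccc^3$ & 4
\end{tabular}
\caption{The remaining right triangles.}\label{right}
\end{table}

In each row the sides are independent, by Lemma \ref{length}(3) with the given $k$. There is only one possible odd half vertex, and its class differs from that of the full vertex. This contradicts Lemma \ref{cluster}.

\subsection{Tilings with $\aaa>\frac12$}

If $\bbb\ge\frac12$, every vertex containing $\aaa$ is large, so $f\le24$. Thus $\bbb<\frac12$, and the sides are independent by Lemma \ref{length}(2).

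The only possible vertices with $n_1>t$ are $\aaa^3\ccc^r$ and $\aaa^3\bbb$, and they are odd. At most one type $\aaa\ccc^q$ can be a half vertex, and if one is, then $\bbb=(q-1)\ccc+\eps$. For a cluster put $d_i=n_i-t$. Then $d\cdot\theta=-t\eps$, and each $d_i$ sums to $-4$ over the clusters.

\subsubsection*{Case 1: no vertex has $n_1=3$}

All vertices have $n_1\le t$. A cluster with $d_1=0$ is therefore $\aaa\ccc^q$, an even vertex $\aaa^2\cdots$, or a vertex $\aaa^2\cdots$ together with $\aaa\ccc^q$. We claim that it satisfies $t\le2d_3$.

This is clear for $\aaa\ccc^q$. An even vertex $\aaa^2\cdots$ with $n_3\le2$ would be $\aaa^2\bbb^2$ or $\aaa^2\ccc^2$, and both are excluded. In the last kind, $n_2$ and $n_3$ are odd and $n_3\ge3$. If $n_3=3$, then $n_2=1$ and $\bbb=\frac32\eps$, contradicting $\bbb\ge\ccc+\eps$. This proves the claim.

A cluster with $d_1\le-1$ has $t-2d_3\le3t\le-12d_1$. So $t\le2d_3-12d_1$ for all clusters. Summing gives $f+4\le40$, a contradiction.

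\subsubsection*{Case 2: some vertex has $n_1=3$, and all clusters have $d_1\le0$}

Here $\aaa\le\frac23$ and $\bbb>\frac16$. For $d_1\le-1$ we have $d_2\bbb<|d_1|\aaa+t\ccc$. So $d_2\le4|d_1|+3$, and $t+2d_2\le18|d_1|$. If all clusters with $d_1=0$ had $t+2d_2\le0$, summing would give $f+4\le80$.

So some cluster has $d_1=0$ and $t+2d_2>0$. It is not $\aaa\ccc^q$, so $d_2,d_3$ are even and $d_2\ge0$. From $d\cdot\theta<0$ we get $d_3<-d_2$. Also $d_3\ne-4$, because two half vertices of different types cannot both omit $\ccc$. Thus $d=(0,0,-2)$ and $\ccc=t\eps/2$.

If $t=2$, then $\aaa+\bbb=1$. If $t=4$, then $d_1=0$ and $n_3=2$ force the half vertex $\aaa\ccc^2$, so $\frac16\le\ccc=2\eps$. Both are impossible. Hence $t=3$ and $n=(3,3,1)$, and the cluster is
\[
\{\aaa^3\ccc;\ \bbb^3\},\qquad\{\aaa^3;\ \bbb^3\ccc\}\qquad\text{or}\qquad\{\aaa^3\bbb;\ \bbb^2\ccc\}.
\]
The first two give triangles in \eqref{goal}. The third gives \eqref{bad} with $g=\frac32$.

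\subsubsection*{Case 3: some cluster has $d_1>0$}

This cluster is $\{\aaa^3\ccc^r;\ \aaa\ccc^q\}$ with $q\equiv r\pmod2$. So $\ccc=1/(3q-r)$, and $r<q$ because $\aaa>\frac12$.

If $q=2$, then $\theta=(\frac23,\frac16+\eps,\frac16)$, and $J=6t-4n_1-n_2-n_3=6n_2\eps$ at every vertex. A half vertex has $n_2\le5$, so $J=0$ and it is not $a$-odd. By Lemma \ref{parity}, $J$ is even at all vertices. A vertex containing $\bbb$ then has $J\ge2$ and $n_2>10$, contradicting $n_2+J\le12$.

So $q\ge3$, and $\bbb>(q-1)\ccc\ge\frac14$. Hence $\aaa^3\bbb$ and $\aaa^2\bbb^3\cdots$ are not vertices. Put $e=21n_1+8n_2-28t$, so that $\sum e=f-112>0$. The only vertices with $e>0$ are
\[
\aaa^3\ccc^r\ (e=7),\qquad\aaa\bbb^5\ (e=5),\qquad\aaa^2\bbb^2\ccc\ (e=2),
\]
and all three are odd. The half vertices $\bbb^3\ccc^s$ have $e=-4$, and all other half vertices have $e\le-7$.

So a cluster with $e>0$ consists of $\bbb^3\ccc^s$ and one of $\aaa^3\ccc^r$, $\aaa\bbb^5$. Its type is even, which excludes $\aaa\bbb^5$ and gives $n=(3,3,1)$. Thus $\theta$ is in \eqref{goal}.

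\subsection{Tilings with $\aaa<\frac12$}\label{acute}

The sides are again independent. Full vertices have degree at least $5$, and half vertices have degree at least $3$. Since $\sum(3t-|n|)=12$, some cluster consists of a full vertex of degree $5$ and of half vertices of degree $3$, possibly none. So $\aaa\ge\frac25$ and $\frac12<\bbb+\ccc<\frac{19}{30}$.

A half vertex of degree $3$ is then $\bbb^3$, $\aaa\ccc^2$ or $\bbb^2\ccc$. No two of these can coexist, since they would give $\bbb=\ccc$ or $\bbb+\ccc\ge\frac23-\eps$. So the cluster is an even vertex or a pair of the same class. The even vertex $\aaa\bbb\ccc^3$ is impossible, as it needs $\ccc=(1-\eps)/2$.

With $\bbb^3$ or $\aaa\ccc^2$ we have $\bbb\le\frac13$, so the full vertex has $n_1\ge3$. The pairs $\{\aaa^3\ccc^2;\aaa\ccc^2\}$ and $\{\aaa^2\bbb^2\ccc;\bbb^2\ccc\}$ force $\aaa=\frac12$. The remaining clusters are
\[
\{\aaa^4\ccc;\bbb^2\ccc\},\quad\{\aaa^4\bbb;\bbb^3\},\quad\{\aaa^5;\aaa\ccc^2\},\quad\{\aaa^3\bbb^2;\aaa\ccc^2\},\quad\aaa\bbb^3\ccc,\quad\aaa^3\bbb\ccc .
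\]
The first gives \eqref{bad} with $g=4$.

\subsubsection*{Cases $\aaa^4\bbb$, $\aaa^5$ and $\aaa^3\bbb^2$}

The angles, and the equation of a vertex, are respectively
\begin{align*}
&(\tfrac5{12},\ \tfrac13,\ \tfrac14+\eps), & J&=12t-5n_1-4n_2-3n_3=12n_3\eps,\\
&(\tfrac25,\ \tfrac3{10}+\eps,\ \tfrac3{10}), & J&=10t-4n_1-3n_2-3n_3=10n_2\eps,\\
&(\tfrac12-\eps,\ \tfrac14+\tfrac{3\eps}2,\ \tfrac14+\tfrac\eps2), & J&=4t-2n_1-n_2-n_3=(6n_2+2n_3-4n_1)\eps .
\end{align*}
Half vertices have degree $3$ and are not $\ccc^3$, so they have $J=0$. The integer $J$ is odd exactly at the $b$-odd vertices in the first line, and at the $a$-odd vertices in the other two. By Lemma \ref{parity}, $J$ is always even. Since $\sum J>0$, some full vertex has $J\ge2$.

This is impossible in the second line, where $n_2\le6$, and in the third, where $|n|\le7$. In the first line the vertex must be $\bbb\ccc^6$, and the only half vertex is $\bbb^3$. As $\bbb\ccc^6$ is odd, this contradicts Lemma \ref{match}.

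\subsubsection*{Case $\aaa\bbb^3\ccc$}

Here $\bbb=(1-\eps)/2$ and $\ccc>\frac32\eps$. A small vertex has $0<n_3\ccc\le t\eps$. So it is full with $n_3=1$, and it must be $\aaa\bbb^3\ccc$. If there are $M$ of these, then $3M\le f\le M+24$, a contradiction.

\subsubsection*{Case $\aaa^3\bbb\ccc$, $\bbb\ne\frac13$}

Here $\aaa=(1-\eps)/2$ and $\bbb+\ccc<\frac{11}{20}$. If $2\bbb+\ccc=1$, we get \eqref{bad} with $g=3$, so assume not. The half vertices are among $\aaa\ccc^q$ ($q\ge2$), $\bbb\ccc^q$ ($q\ge3$) and $\ccc^q$ ($q\ge4$). Put $D=n_2-n_3$. All half vertices have $D<0$, and those of classes $1,2,3$ have $D\le-2,-3,-5$ respectively.

A cluster with $D=0$ satisfies $(3n_2-n_1)\eps=2t-n_1-n_2$. As $|3n_2-n_1|<30$, it has $n_1=3n_2$. By \eqref{bal} this cannot hold for all clusters. So some cluster has $D>0$, and hence $D\ge2$.

The even vertices with $D\ge2$ are $\bbb^6$, $\bbb^4\ccc^2$ and $\aaa\bbb^3\ccc$, and all are excluded. So the cluster has an odd full vertex with $D\ge4$, which is one of $\aaa\bbb^4$, $\bbb^5\ccc$, $\bbb^5$, $\bbb^7$, $\aaa\bbb^5$, $\bbb^6\ccc$. Comparing classes and values of $D$ leaves three possibilities.
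\begin{itemize}
\item $\aaa\bbb^4$ or $\bbb^5\ccc$, with $\aaa\ccc^2$ or $\bbb\ccc^3$. Then $\bbb>\frac13$ and $\ccc<\frac{13}{60}$, so $\aaa+2\ccc<1$ and $\bbb+3\ccc<1$.
\item $\bbb^5$, with $\aaa\ccc^3$ or $\bbb\ccc^4$. Then $\ccc<\frac3{20}$, so $\aaa+3\ccc<1$ and $\bbb+4\ccc<1$.
\item $\bbb^7$, with $\aaa\ccc^q$ ($q\ge3$) or $\bbb\ccc^q$ ($q\ge4$). Then $\ccc>\frac3{14}$, so these sums exceed $1$.
\end{itemize}
Each is a contradiction.

\subsubsection*{Case $\aaa^3\bbb\ccc$, $\bbb=\frac13$}

Every vertex satisfies $J=6t-3n_1-2n_2-n_3=3(3n_3-n_1)\eps$. A half vertex with $J=0$ is $\bbb^3$. One with $J\ne0$ has $n_3\ge4$ and must be $\ccc^5$. In particular, no half vertex contains $\aaa$.

If $\ccc^5$ does not occur, then $J$ is always even by Lemma \ref{parity}. Some vertex then has $J\ge2$ and $3n_3-n_1>20$, so it is $\ccc^{10}$ or $\bbb\ccc^8$. Lemma \ref{match} excludes $\bbb\ccc^8$. Hence $\ccc^5$ or $\ccc^{10}$ occurs, and $\theta=(\frac{22}{45},\frac13,\frac15)$. The only vertex containing $\aaa$ is now $\aaa^3\bbb\ccc$.

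The junctions at $\ccc^5$ and $\ccc^{10}$ are matched. So there are two tiles mirrored along $b$ whose sides $a$ are also mirrored. Their corners $\aaa$ meet at a vertex $R=\aaa^3\bbb\ccc$. Their sides $c$ are not reversed, because no vertex contains $\aaa\bbb^2$.

At $R$, the side $c$ of $\bbb$ and the side $b$ of $\ccc$ are matched, by Lemma \ref{match}(3). Both must be matched with the third $\aaa$. So the side $a$ of $\bbb$ faces a side $c$ at $R$. The other end of this side $a$ is a half vertex $\ccc^5$, whose other outer side is $b$. That side ends at a corner $\aaa$, hence at a stop. We have found a bank $a+b$ opposite a bank containing $c$, which contradicts Lemma \ref{match}(3).

\subsection{Tilings with $2\bbb+\ccc=1$}\label{three}

Assume \eqref{bad}. Then $\aaa=\bbb+\eps$ and $\bbb>\frac25$, and the sides are independent. The equation of a vertex becomes
\begin{equation}\label{n3}
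n_3=\frac{jf}{8g}+\frac{n_1+n_2}2-\frac{n_1}g .
\end{equation}
The small vertices are the half vertex $\bbb^2\ccc$, the full vertex $\bbb^4\ccc^2$, and
\[
A=\aaa^3\bbb,\quad\aaa^3\bbb\ccc,\quad\aaa^4\ccc\qquad\text{for }g=\tfrac32,\ 3,\ 4\text{ respectively}.
\]
The large half vertices are $\aaa\ccc^q$, $\bbb\ccc^q$ and $\ccc^q$. The first two cannot coexist, because $0<\aaa-\bbb<\ccc$. So by Lemma \ref{match}, the $\bbb$ in $\bbb\ccc^q$ is an outer corner.

Give one unit of charge to each corner $\ccc$ at a large vertex. We will move the charge among the corners at large vertices, and then show that the total has dropped. Let $T$ be a tile with its corner $\ccc$ at a large vertex $X$. Call two tiles mirrored along $b$ a \emph{twin}.

\medskip\noindent\emph{Rule 1.} If the side $b$ of $T$ is outer at $X$, the unit stays.

\medskip\noindent\emph{Rule 2.} If that side is reversed, the unit goes to the adjacent $\aaa$ at $X$. If it is in a mismatched junction at $X$, or if $T$ is in a twin whose corners $\aaa$ lie at a large vertex, the unit goes to the corner $\aaa$ of $T$. The receiver is at a large vertex, and no corner receives more than one unit by this rule.

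\medskip\noindent\emph{Rule 3.} Otherwise $T$ is in a twin $T,T'$ whose corners $\aaa$ lie at a vertex $R$ of type $A$. The two units move together, by the first of the following cases that applies. We interchange $T$ and $T'$ when needed, and write $H$ for the vertex at the corner $\bbb$ of $T$.

\begin{itemize}
\item[(a)] \emph{The side $a$ of $T$ is reversed.} The units go to the adjacent $\bbb$ at $X$.

\item[(b)] \emph{The side $c$ of $T$ is not matched.} Then it is outer at $H$. Let $U$ be the next tile at $H$. If $U$ has $\ccc$ at $H$, its side $b$ faces the side $a$ of $T$. If $U$ has $\bbb$ at $H$, then $H=\bbb^2\ccc$, the tile $U$ is the middle one, and its side $c$ is in a mismatched junction. Either way the corner $\aaa$ of $U$ is outer at a half vertex, and it takes the units.

\item[(c)] \emph{Both sides $c$ are matched, and $g\le3$.} Since $R$ has only three corners $\aaa$, we may assume that the side $c$ of $T$ is reversed. So $H$ contains $\aaa\bbb$. If $H$ is large, the corner $\bbb$ of $T$ takes the units. If $H$ has type $A$, the side $a$ of $T$ is neither mirrored nor reversed. It is then outer at $X$, and the corner $\ccc$ of $T$ takes the units.

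\item[(d)] \emph{Both sides $c$ are matched, and $g=4$.} Both are mirrored, since $R=\aaa^4\ccc$. Let $U$ be the tile with $\ccc$ at $R$, and let $Y$ be the vertex at its corner $\aaa$. Its side $b$ is reversed, say against the mirror image $S$ of $T$ in the side $c$.

If $Y$ has type $A$, the side $a$ of $S$ is mismatched at $Y$ and so outer at $H$. Then $H=\bbb^2\ccc$, and the tile with $\ccc$ at $H$ has its side $b$ facing the side $a$ of $T$. Its corner $\aaa$ is outer at a half vertex, and takes the units.

If $Y$ is large, the corner $\aaa$ of $U$ takes the units. The side $a$ of $U$ is mismatched at $R$, so it is outer at the corner $\bbb$ of $U$. Hence the side $c$ of $U$ is either mirrored or outer at $Y$. So $Y$ contains $\aaa^2$, or the receiving corner is outer.
\end{itemize}

No corner receives from two twins under Rule 3. For a corner $\bbb$, the side $a$ is reversed in (a) and is not reversed in (c). A corner $\ccc$ receives only from its own twin.

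Now let a corner $\aaa$ of a tile $V$ receive from a twin. If the side $b$ of $V$ is outer at this corner, then $T$ is the tile facing that side at the corner $\ccc$ of $V$. If not, the corner $\bbb$ of $V$ lies at a half vertex. When it is the middle corner there, we are in (b), and $T$ is the other tile with $\bbb$ there. When it is outer, we are in (d), and $R$ is the vertex at the corner $\ccc$ of $V$. In each case $V$ determines the twin.

So at the end a corner $\bbb$ holds at most $2$. A corner $\aaa$ holds at most $3$, and at most $1$ unless it is outer or lies at a vertex $\aaa^2\cdots$ with $g=4$. A corner $\ccc$ holds nothing unless it is outer. An outer $\ccc$ holds at most $2$ if $g\le3$, and at most $1$ if $g=4$. We compare this with the initial charge $n_3$ of each large vertex.

For $g\le3$, \eqref{n3} gives $n_3>5+n_2/2$. A half vertex ends with at most $5$. A full vertex ends with at most $n_1+2n_2\le3+n_2\le5+n_2/2$. So every large vertex loses charge, a contradiction.

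For $g=4$, \eqref{n3} gives $4n_3=jf/8+n_1+2n_2>15j+n_1+2n_2$. A half vertex has $n_3\ge5$ and ends with at most $4$. A full vertex with $j\ge2$ has $n_3\ge8$ and ends with at most $6$.

A full vertex with $j=1$ is $c$-odd, so by Lemma \ref{parity} there is a half vertex $\aaa\ccc^q$ or $\bbb\ccc^q$. Comparing the two equations gives $n_1+2n_2\equiv1$ or $2\pmod4$. So $(n_1,n_2)$ is $(1,2)$ or $(0,3)$. This vertex has $n_3\ge6$ and ends with at most $6$, while the half vertex loses charge. Again the total drops, a contradiction.

\subsection{The number of tiles}\label{div}

For the first triangle of \eqref{goal}, a large vertex satisfies $jf=8(2n_3-n_2)$, with $n_2=0$ if $j=4$. So $4\mid f$, and we get class III.

For the other two, $f$ is even by Lemma \ref{even}. Suppose $3\nmid f$, and put $J=3t-2n_1-n_2$. Then $\sum J=12$ and $Jf=6(3n_3-n_i)$, where $i=1$ for the second triangle and $i=2$ for the third. So $J\in\{0,3,6\}$. The value $J=6$ gives $f=3n_3$, which is excluded. The value $J=3$ gives $3\nmid n_i$, so the vertex is $\aaa\bbb\ccc^q$ with $q=(f+2)/6>1$. There are exactly four such vertices.

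The remaining vertices are among $\aaa^3\ccc,\bbb^3,\bbb^6$ for the second triangle, and among $\aaa^3,\bbb^3\ccc,\bbb^6\ccc^2$ for the third. So there are $(f-4)/3$ odd full vertices with $n_1=3$, and at most $(f-4)/3$ half vertices. By Lemma \ref{cluster}, $\aaa\bbb\ccc^q$ is even, so $q$ is odd. No half vertex contains $\aaa$, so Lemma \ref{match} forces the arrangement
\[
\aaa\,|_c\,\bbb\,|_a\,\ccc\,|_b\,\ccc\,|_a\cdots\ccc\,|_b .
\]

Let $T$ be the tile of this $\bbb$. Its sides $c$ and $a$ are reversed. So its corner $\aaa$ also lies at a vertex $\aaa\bbb\ccc^q$, and its side $b$ is reversed too. The corner $\ccc$ of $T$ then lies between an $\aaa$ and a $\bbb$. This is impossible in the arrangement above, since $q>1$. Hence $6\mid f$, and we get classes IV and V. The theorem is proved.\qed

\begin{proof}[Proof of the corollary]
(1) Fix $f\le120$. By the Tarski--Seidenberg theorem, the triples $(\cos\pi\aaa,\cos\pi\bbb,\cos\pi\ccc)$ for which $f$ copies tile the sphere form a semialgebraic set. Removing the listed families leaves a semialgebraic set. By the results of \cite{ua,clw} quoted in the introduction, all but at most one of the remaining triangles have rational angles. A countable semialgebraic set is finite.

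(2) For rational angles this is Lemma \ref{even}. For an irrational angle, every value of $f$ in the quoted results of \cite{ua,clw} is even.
\end{proof}

\section{Conclusion}

The triangles that tile the sphere are now known up to a finite set of rational triangles with even $f\le120$. The complete list remains open. Determining it is a finite problem, and Lemmas \ref{match}--\ref{even} apply to it because they hold for every $f$. In particular, for a rational scalene triangle with no right angle and no two supplementary angles, the two banks of any extended edge differ only in the order of their sides. It also remains to enumerate all the tilings by each rational triangle in Table \ref{main}.

\end{document}
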